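\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{prob}[equation]{Problem}
\numberwithin{equation}{section}

\newcommand{\ar}{\rightarrow}
\newcommand{\opn}{\operatorname}
\newcommand{\rmitem}[1]{\item[\text{\textup{(#1)}}]}
\newcommand{\mfrak}[1]{\mathfrak{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Dqc}{\mathsf{D}^{+}_{\mathrm{qc}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hgt}{\operatorname{ht}}

\title[The Residue Complex over a Singular Base]{Layered Resolutions
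and the Residue Complex over a Singular Base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 14F08; Secondary: 14B15, 13D45, 13F40}

\begin{document}

\begin{abstract}
Let $\pi : X \ar S$ be a separated finite type morphism of noetherian
schemes. For regular $S$, Yekutieli assembled Huang's local modules
into a residue complex. It represents $\pi^{!} \OO_{S}$, and its residue
traces are maps of complexes for all proper morphisms. The later theory
of Cousin complexes achieves this for all $X$ only when $S$ is Gorenstein.

We construct such complexes whenever $S$ is finite dimensional and
CM-excellent (for instance excellent, or Cohen-Macaulay), and with
$\OO_{S}$ replaced by any $F \in \Dqc(S)$. They are minimal injective
resolutions of $\pi^{!} F$, defined for all $X$ at once, and strictly
compatible with all \'{e}tale pullbacks and all proper traces. They are
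direct summands of complexes built from Cousin complexes, and subject to
this they are unique up to isomorphism. Among finite dimensional catenary
schemes, this existence theorem characterizes the CM-excellent ones.
For a single morphism $\pi$ we need no hypothesis on $S$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Grothendieck Duality attaches a functor $\pi^{!}$ to a separated finite
type morphism $\pi : X \ar S$ of noetherian schemes, and a trace to each
proper $S$-morphism. Both live in derived categories. For calculations
one would like actual complexes, built from local data, between which the
traces are actual homomorphisms given by residues.

The local data are supplied by Huang \cite{Hg1}. For a point $x \in X$
over $s \in S$, the homomorphism
$\phi_{x} : \widehat{\OO}_{S, s} \ar \widehat{\OO}_{X, x}$
determines a functor $\phi_{x \#}$ on modules with zero dimensional
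support. Let $(I, d)$ be a bounded below complex of quasi-coherent
injectives on $S$, decomposed as a graded sheaf into components $I(s)$,
$s \in S$. We can then form the graded sheaf
\begin{equation} \label{eqn0.1}
\K_{X}(I) = \bigoplus_{x \in X} \phi_{x \#} I(\pi(x))\, [t(x)] , \qquad
t(x) := \opn{tr.deg}_{k(\pi(x))} k(x) .
\end{equation}
It commutes with \'{e}tale pullback, and for $f : X \ar Y$ the local
residues add up to a graded map $\Tr_{f} : f_{*} \K_{X}(I) \ar \K_{Y}(I)$.
What is wanted is a {\em residue system} on $I$, namely a coboundary
operator $\delta_{X}$ on $\K_{X}(I)$ for every $X$, such that:
\begin{enumerate}
\rmitem{i} $\delta_{S} = d$, and the $\delta_{X}$ commute with \'{e}tale
pullback.
\rmitem{ii} $\Tr_{f}$ is a map of complexes for every proper $f$.
\rmitem{iii} $\K_{X}(I)$ represents $\pi^{!} I$, and for proper $f$ the map
$\Tr_{f}$ represents the trace of duality theory.
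\end{enumerate}
(In Definition \ref{dfn2.1}, (iii) is replaced by a condition on the
leading term of $\delta_{X}$, which implies it.)

The main theorem of Yekutieli \cite{Ye} does this, with open immersions
in (i), when $S$ is regular and $I$ is the Cousin resolution of $\OO_{S}$.
Huang \cite{Hg2} allows $I$ to be a residual complex. The most general
results we know of are those of Lipman-Sastry \cite{LS},
Lipman-Nayak-Sastry \cite{LNS} and Sastry \cite{Sa}. They treat any Cousin
complex $G$ on a universally catenary scheme, or formal scheme, with a
codimension function. Sastry shows that the resulting complexes represent
$\pi^{!} G$ for all $\pi$ exactly when $G$ consists of injectives. So this
theory computes $\pi^{!} \OO_{S}$ for all $X$ only if $S$ is Gorenstein.
No Cousin complex can do better. Indeed, if $\pi$ is the inclusion of a
non-Gorenstein closed point then $\pi^{!} \OO_{S}$ is unbounded, while a
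Cousin complex on a point has one term.

Our main result, Theorem \ref{thm5.1}, removes the restrictions on the
singularities of $S$ and on the shape of $I$.
{\em If $S$ is finite dimensional and CM-excellent, then every $I$ carries
a residue system.}
The class of CM-excellent schemes contains all excellent schemes and all
closed subschemes of Cohen-Macaulay schemes. Neither a dualizing complex
nor a global codimension function is required. Taking for $I$ the minimal
injective resolution of $\OO_{S}$ we get a residue complex $\K_{X / S}$,
which is a minimal injective resolution of $\pi^{!} \OO_{S}$ and which is
the complex of \cite{Ye} when $S$ is regular (Corollary \ref{cor5.1}).

The difficulty is that outside the class of Cousin complexes nothing is
rigid. A map between injective sheaves on $S$ can have many lifts to a
blowup of $S$, and these lifts cannot be chosen functorially (Example
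\ref{exa6.1}). Yet our choices must be compatible with all proper
morphisms, including all automorphisms of all $X$. We arrange this by
making every choice on $S$ itself. Call a complex of injectives
{\em layered} if its differential joins each point only to itself and to its
immediate specializations. Locally it is a complex of Cousin complexes, and
so it has a canonical residue system (Proposition \ref{prop3.1}). We prove
that every complex has a layered resolution (Theorem \ref{thm4.1}). Then we
cancel the superfluous terms by a finite formula which is the same for all
$X$ (Lemma \ref{lem5.1}).

We call the direct summands of these canonical systems {\em standard}.
Every map of complexes lifts to standard systems, so the standard system on
$I$ is unique up to isomorphism. For standard systems CM-excellence is the
exact hypothesis: a finite dimensional catenary scheme has them for all
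$I$ if and only if it is CM-excellent (Theorem \ref{thm6.1}).

Two of our results hold over every noetherian base. For any one morphism
$\pi$ and any $I$ there is a coboundary operator on (\ref{eqn0.1}) which
computes $\pi^{!} I$, and which commutes with $\Tr_{\pi}$ if $\pi$ is
proper (Theorem \ref{thm2.2}). A Cousin complex of injectives has a unique
residue system, with no assumption of catenarity or finite dimension
(Theorem \ref{thm3.1}). We do not know whether every $I$ over every
noetherian base has a residue system, necessarily nonstandard in general
(Problem \ref{prob6.1}).

Unlike the construction in \cite{Ye}, our proofs take the existence of
$\pi^{!}$ as known; the resulting operators can nevertheless be calculated
by smooth embeddings (Remark \ref{rem5.1}). Several ingredients come from
other work. The rigidity of Cousin complexes goes back to \cite{RD} and
Suominen \cite{Su}. The products of complete dualizing complexes in
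Section 4 are versions of the cosilting complexes of
Hrbek-Nakamura-\v{S}\v{t}ov\'{\i}\v{c}ek \cite{HNS}. Theorems \ref{thm4.1}
and \ref{thm6.1} are related to their derived equivalence for quotients of
Cohen-Macaulay rings, and to the characterizations of such rings by
Hrbek-Martini \cite{HM}. The induction in Theorem \ref{thm2.2} is the usual
one for twisting cochains \cite{TT}, and Lemma \ref{lem5.1} is a form of
homological perturbation \cite{Gu}.

\tableofcontents

\section{Twisted Inverse Images of Injective Sheaves}

In this section we fix notation and recover the graded sheaf
(\ref{eqn0.1}) from duality theory. The base $S$ is any noetherian scheme.
By an {\em $S$-scheme} we mean a separated finite type morphism
$\pi = \pi_{X} : X \ar S$. The function $t$ of (\ref{eqn0.1}) is bounded on
$X$. By Nagata's theorem $X$ is open in a proper $S$-scheme.

We use the following facts (see \cite{Li} Chapter 4 and \cite{RD} Chapter
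III). The triangulated functors $f^{!}$ form a pseudofunctor with values
in the categories $\Dqc$. If $f$ is proper then $f^{!}$ is right adjoint
to $\mathrm{R} f_{*}$. The counit $\tau_{f}$ is transitive in $f$, and it
commutes with restriction to open subsets of the target. If $f$ is
\'{e}tale then $f^{!} = f^{*}$. If $f : X \ar Y$ is finite then
$f_{*} f^{!} = \mathrm{R} \mathcal{H}om(f_{*} \OO_{X}, -)$, and if it is
smooth of relative dimension $r$ then
$f^{!} \cong \Omega^{r}_{X / Y}[r] \otimes f^{*}$.

An {\em injective sheaf} will mean a quasi-coherent injective one, and an
{\em injective complex} a bounded below complex of injective sheaves.
An injective sheaf $M$ on $X$ is a direct sum of injective hulls $J(x)$ of
residue fields, and is injective among all $\OO_{X}$-modules
(\cite{RD} Section II.7). Let $M(x) \subset M_{x}$ be the submodule of
elements killed by a power of $\mfrak{m}_{x}$. We also regard $M(x)$ as a
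sheaf, constant on $\overline{\{x\}}$. For an injective complex $I$ the
local cohomology at $x$ is $\HH^{n}_{x} I = \HH^{n}(I(x))$.

We say $M$ is {\em split} if we have chosen an isomorphism
$M \cong \bigoplus_{x} M(x)$ inducing the identity on each $M(x)$. Such a
choice always exists. A complex is split if its terms are; this puts no
condition on the differential. A map $\alpha : M \ar M'$ of split sheaves
has components $M(x) \ar M'(x')$, which vanish unless $x'$ is a
specialization of $x$. The components with $x' = x$ make up the
{\em diagonal part} $\alpha^{\circ}$, and
$(\beta \alpha)^{\circ} = \beta^{\circ} \alpha^{\circ}$. We call $\alpha$
{\em diagonal} if $\alpha = \alpha^{\circ}$.

Every $F \in \Dqc(X)$ has a minimal injective resolution $I$. Minimality
means that the differential of each $I(x)$ vanishes on the socle. The
multiplicity of $J(x)$ in $I^{n}$ is then the Bass number
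$\dim_{k(x)} \Ext^{n}_{\OO_{X, x}}(k(x), F_{x})$.

\begin{lem} \label{lem1.1}
Let $x \in X$ and $s := \pi(x)$. There are isomorphisms, functorial in
$F \in \Dqc(S)$,
\[ \Ext^{n}_{\OO_{X, x}}(k(x), (\pi^{!} F)_{x}) \cong
k(x) \otimes_{k(s)} \Ext^{n + t(x)}_{\OO_{S, s}}(k(s), F_{s}) . \]
\end{lem}

\begin{proof}
Let $i : V \ar X$ and $j : W \ar S$ be the reduced closures of $x$ and $s$,
and let $g : V \ar W$ be induced by $\pi$. The Ext modules in question are
the cohomologies of the generic stalks of
$i^{!} \pi^{!} F = g^{!} N$ and of $N := j^{!} F$. A dense open subset of
$V$ is finite over an open subset of $\mathbf{A}^{t(x)}_{W}$. If $L$ is the
function field of the latter, the formulas for finite and smooth morphisms
give
\[ (g^{!} N)_{x} \cong \Hom_{L}(k(x), L \otimes_{k(s)} N_{s})[t(x)]
\cong k(x) \otimes_{k(s)} N_{s}[t(x)] . \qedhere \]
\end{proof}

An object of $\Dqc(X)$ whose Bass numbers vanish is zero. So the lemma
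implies that $\pi^{!}$ commutes with direct sums of quasi-coherent sheaves.
It also shows that if $F$ has no cohomology in degrees $< m$, then
$\pi^{!} F$ has none in degrees $< m - \max t$.

\begin{dfn} \label{dfn1.1}
A function $\epsilon : S \ar \mathbb{Z}$ is {\em increasing} if
$\epsilon(s') > \epsilon(s)$ whenever $s'$ is a proper specialization of
$s$. An injective complex $G$ is {\em $\epsilon$-Cousin} if each $G(s)$ is
concentrated in degree $\epsilon(s)$. For an $S$-scheme $X$ we put
$\epsilon_{X}(x) := \epsilon(\pi(x)) - t(x)$.
\end{dfn}

An $\epsilon$-Cousin complex has only one splitting. The function
$\hgt(s) := \dim \OO_{S, s}$ is increasing. So is any {\em codimension
function}, i.e.\ a function which goes up by exactly $1$ at each immediate
specialization.

\begin{lem} \label{lem1.2}
Let $\epsilon$ be an increasing function on $S$.
\begin{enumerate}
\item The function $\epsilon_{X}$ is increasing.
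\item Let $f : X \ar Y$ be an $S$-morphism, let $G$ be
$\epsilon_{X}$-Cousin and let $G'$ be $\epsilon_{Y}$-Cousin. Every morphism
$f_{*} G \ar G'$ in $\Dqc(Y)$ is represented by a unique map of complexes.
Its only components are maps $G(x) \ar G'(f(x))$ with $k(x)$ finite over
$k(f(x))$.
\item If $G$ is $\epsilon$-Cousin, then the minimal injective resolution
$\pi^{\sharp} G$ of $\pi^{!} G$ is $\epsilon_{X}$-Cousin, and
$(\pi^{\sharp} G)(x) = 0$ whenever $G(\pi(x)) = 0$. The functor
$\pi^{\sharp}$ preserves short exact sequences of $\epsilon$-Cousin
complexes.
\end{enumerate}
\end{lem}

\begin{proof}
1.\ Let $x'$ be a proper specialization of $x$, and let $s', s$ be their
images. The dimension inequality (\cite{Ma} Theorem 15.5) gives
\[ 1 \leq \dim \OO_{\overline{\{x\}}, x'} \leq
\dim \OO_{\overline{\{s\}}, s'} + t(x) - t(x') \leq
\epsilon_{X}(x') - \epsilon_{X}(x) . \]

\noindent 2.\ Since $G'$ is an injective complex, morphisms in the derived
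category are homotopy classes. Suppose a graded map of degree $i$ has a
nonzero component from $x$ to $y$. Then $y$ is a specialization of $f(x)$,
so
\[ i = \epsilon_{Y}(y) - \epsilon_{X}(x) \geq
\epsilon_{Y}(f(x)) - \epsilon_{X}(x) = \opn{tr.deg}_{k(f(x))} k(x) \geq 0 . \]
Hence there are no nonzero homotopies, and for $i = 0$ both inequalities
are equalities.

\noindent 3.\ The first assertion follows from Lemma \ref{lem1.1}. By part
2, $\pi^{\sharp}$ is an additive functor. For exactness apply
$\HH^{\bullet}_{x} \pi^{!}$ to the triangle of the given sequence.
\end{proof}

Let $f : X \ar Y$ be proper and let $u : U \ar X$ be \'{e}tale. By Lemma
\ref{lem1.1} we have $u^{*} J(x) \cong \bigoplus_{u(x') = x} J(x')$, so
$u^{*}$ preserves Cousin complexes. Therefore $\tau_{f}$ and the isomorphism
$u^{*} \pi_{X}^{!} \cong \pi_{U}^{!}$ are represented by unique maps of
complexes
\begin{equation} \label{eqn1.1}
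\Tr_{f} : f_{*} \pi_{X}^{\sharp} G \ar \pi_{Y}^{\sharp} G , \qquad
u^{*} \pi_{X}^{\sharp} G \xrightarrow{\simeq} \pi_{U}^{\sharp} G .
\end{equation}
By uniqueness these are functorial in $G$, transitive in $f$ and in $u$,
and compatible with shifts and with restriction to open sets. None of this
depends on the choice of $\epsilon$.

\begin{dfn} \label{dfn1.2}
Let $M$ be a split injective sheaf on $S$. Each $M(s)$, placed in degree
$0$, is Cousin for the function $\hgt - \hgt(s)$. Define the complex
\[ \K_{X}(M) := \bigoplus_{s \in S} \pi^{\sharp} M(s) . \]
For a split injective complex $I$ define
$\K_{X}(I) := \bigoplus_{n} \K_{X}(I^{n})[-n]$, and let $\partial$ be the
direct sum of the differentials of these shifted complexes.
\end{dfn}

The complex $\K_{X}(M)$ represents $\pi^{!} M$, and its component at $x$
lies in degree $-t(x)$. The operator $\partial$ ignores the differential of
$I$. It preserves $n$ and $s$, and it lowers $t$ by $1$. We have
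$\K_{S}(I) = I$ as graded sheaves. The maps (\ref{eqn1.1}) extend to
$\K_{X}(I)$ and commute with $\partial$. A {\em diagonal} graded map
$\alpha : I \ar I'$, of any degree, induces termwise a map
$\K_{X}(\alpha)$. It commutes with the maps (\ref{eqn1.1}), and the graded
commutator $[\partial, \K_{X}(\alpha)]$ is zero.

\begin{rem}
This is the graded sheaf (\ref{eqn0.1}), with its residue traces. Indeed,
the part of $\pi^{\sharp} M(s)$ killed by $\mfrak{m}_{s}^{r}$ is obtained by
the same construction over the artinian ring
$\OO_{S, s} / \mfrak{m}_{s}^{r}$. Over that ring Sastry's comparison theorem
applies \cite{Sa}. It says that for a Cousin complex of injectives $G$, the
complex built in \cite{LNS} from Huang's modules represents $\pi^{!} G$,
compatibly with composition and with traces. Now take the union over $r$.
Our proofs use only Definition \ref{dfn1.2}.
\end{rem}

\section{Residue Systems}

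In this section we define residue systems and show that they compute
$\pi^{!}$. We also treat the case of a single morphism. The base $S$ is
still any noetherian scheme, and $I, I'$ are split injective complexes on
it.

\begin{dfn} \label{dfn2.1}
A graded $\OO_{X}$-linear map $\varphi : \K_{X}(I) \ar \K_{X}(I')$ is
{\em admissible} if $\varphi = \sum_{k \geq 0} \varphi^{(k)}$, where
$\varphi^{(k)}$ raises $t$ by $k$, and $[\partial, \varphi^{(0)}] = 0$.

An {\em operator} $\varphi : \K(I) \ar \K(I')$ is a family of admissible
maps $\varphi_{X}$ of a fixed degree, one for each $S$-scheme $X$, which
commutes with the maps (\ref{eqn1.1}) for all proper $f$ and all \'{e}tale
$u$.

A {\em residue system} on $(I, d)$ is a family $\delta = \partial + \mu$,
where $\mu$ is an operator of degree $1$, $\mu_{S} = d$ and
$\delta^{2} = 0$. A {\em morphism} of residue systems is an operator of
degree $0$ commuting with the $\delta$'s.
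\end{dfn}

Sums and composites of operators are operators, and $\K(\alpha)$ is an
operator if $\alpha$ is diagonal. For a map
$\varphi : \K_{X}(I) \ar \K_{X}(I')$ we denote by $\varphi^{\circ}$ the
part of $\varphi$ that preserves the decomposition according to the points
of $S$.

\begin{lem} \label{lem2.1}
\begin{enumerate}
\item Suppose $\pi$ is proper, $\varphi : \K_{X}(I) \ar \K_{X}(I')$ is
admissible, and $\Tr_{\pi} \varphi = \alpha \Tr_{\pi}$ for a graded map
$\alpha : I \ar I'$. Then $\varphi^{\circ} = \K_{X}(\alpha^{\circ})$.
\item Every operator $\varphi$ satisfies
$\varphi^{\circ} = \K(\varphi_{S}^{\circ})$.
\item If $\dim S < \infty$ and $\varphi$ is an operator with
$\varphi_{S}^{\circ}$ bijective, then $\varphi$ is invertible and its
inverse is an operator.
\end{enumerate}
\end{lem}

\begin{proof}
1.\ Specialization inside a fiber does not raise $t$, so
$\varphi^{\circ} = (\varphi^{(0)})^{\circ}$. It consists of maps of
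complexes $\pi^{\sharp} I^{n}(s) \ar \pi^{\sharp} I'^{\, m}(s)$. By
adjunction and Lemma \ref{lem1.2} such a map is determined by its composite
with $\Tr_{\pi}$.

\noindent 2.\ Apply part 1 to a compactification of $X$ and restrict.

\noindent 3.\ By part 2, $\varphi = \K(\varphi_{S}^{\circ})(1 - \nu)$ for an
operator $\nu$ with $\nu^{\circ} = 0$. Each component of $\nu$ moves the
point of $S$ to a proper specialization. So $\nu^{\dim S + 1} = 0$, and
$(1 - \nu)^{-1}$ is a finite sum of powers of $\nu$.
\end{proof}

\begin{lem} \label{lem2.2}
Suppose $\pi$ is proper and $\mu$ is an admissible endomorphism of
$\K_{X}(I)$ of degree $1$. Assume $\delta := \partial + \mu$ satisfies
$\delta^{2} = 0$ and $\Tr_{\pi} \delta = d \Tr_{\pi}$. Then the morphism
$\zeta_{X} : (\K_{X}(I), \delta) \ar \pi^{!} I$ adjoint to $\Tr_{\pi}$ is
an isomorphism.
\end{lem}

\begin{proof}
The map $\mu^{(k)}$ sends $\K_{X}(I^{n})$ to $\K_{X}(I^{n + k + 1})$.
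Hence $\K_{X}(I^{\geq m})$ is a subcomplex, and $\Tr_{\pi}$ sends it to the
stupid truncation $I^{\geq m}$. On the graded pieces of these filtrations
the adjoint of the trace is the isomorphism
$\K_{X}(I^{n})[-n] \cong \pi^{!} I^{n}[-n]$. By the five lemma
$\K_{X}(I) / \K_{X}(I^{\geq m}) \ar \pi^{!}(I / I^{\geq m})$ is an
isomorphism for every $m$. Both $\K_{X}(I^{\geq m})$ and
$\pi^{!} I^{\geq m}$ are exact in degrees $< m - \max t$. Now let $m$ grow.
\end{proof}

\begin{thm} \label{thm2.1}
Let $\delta$ be a residue system on $I$, and give $\K_{X}(I)$ the
differential $\delta_{X}$.
\begin{enumerate}
\item There is a unique family of isomorphisms
$\zeta_{X} : \K_{X}(I) \ar \pi_{X}^{!} I$ in the categories $\Dqc(X)$,
compatible with open immersions, such that $\zeta_{S} = 1$ and
$\tau_{f} \circ \mathrm{R} f_{*}(\zeta_{X}) = \zeta_{Y} \circ \Tr_{f}$
for every proper $f : X \ar Y$. A morphism $\varphi$ of residue systems
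corresponds under these to $\pi_{X}^{!}(\varphi_{S})$.
\item If $f : X \ar Y$ is finite, $\Tr_{f}$ induces an isomorphism of
complexes
\[ f_{*} \K_{X}(I) \cong \mathcal{H}om_{Y}(f_{*} \OO_{X}, \K_{Y}(I)) . \]
\item If $I$ is minimal then so is $\K_{X}(I)$.
\end{enumerate}
\end{thm}

\begin{proof}
1.\ For proper $X$ we are forced to take the $\zeta_{X}$ of Lemma
\ref{lem2.2}. For morphisms between proper $S$-schemes the formula follows
by adjunction from the transitivity of $\tau$ and $\Tr$. The assertion on
$\varphi$ follows by adjunction too.

For general $X$ we are forced to restrict from a compactification. Any two
compactifications are dominated by the schematic closure of $X$ in their
product. The two projections are isomorphisms over $X$. Restricting the
formula for these projections to $X$ shows that $\zeta_{X}$ is well defined.
Finally let $f : X \ar Y$ be proper. Choose a compactification $\bar{Y}$,
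and a compactification $\bar{f} : \bar{X} \ar \bar{Y}$ of $X \ar \bar{Y}$
in which $X$ is dense. Then $\bar{f}^{-1}(Y) = X$, and the formula for
$\bar{f}$ restricts to the one for $f$.

\noindent 2.\ The map commutes with the differentials. To see that it is
bijective we may assume $I$ is a single sheaf $M(s)$. Then both sides come
from Cousin complexes on $X$, for the same function, and the map is a
quasi-isomorphism by duality for $f$. By Lemma \ref{lem1.2} it is an
isomorphism.

\noindent 3.\ The component of $\delta_{X}$ from $x$ to $x$ is that of
$\mu^{\circ} = \K(d^{\circ})$. By the functoriality in Lemma \ref{lem1.1},
on socles it is obtained from the differential of the socle of
$I(\pi(x))$ by tensoring with $k(x)$.
\end{proof}

\begin{thm} \label{thm2.2}
Let $S$ be any noetherian scheme, $I$ a split injective complex and $X$ an
$S$-scheme. There is a differential $\delta = \partial + \mu$ on
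$\K_{X}(I)$, with $\mu$ admissible, such that
$(\K_{X}(I), \delta) \cong \pi^{!} I$. If $\pi$ is proper one can arrange
that $\Tr_{\pi}$ is a map of complexes representing $\tau_{\pi}$.
\end{thm}

\begin{proof}
By compactifying we may assume $\pi$ is proper. For split injective sheaves
$M, M'$, duality says that composition with $\Tr_{\pi}$ is a
quasi-isomorphism
\begin{equation} \label{eqn2.1}
\Hom^{\bullet}_{X}(\K_{X}(M), \K_{X}(M')) \ar
\Hom^{\bullet}_{S}(\pi_{*} \K_{X}(M), M') .
\end{equation}
The target is zero in negative degrees. So there are maps of complexes
$\mu^{(0)} : \K_{X}(I^{n}) \ar \K_{X}(I^{n + 1})$ with
$\Tr_{\pi} \mu^{(0)} = d \Tr_{\pi}$. The equation $\delta^{2} = 0$ now
amounts to
\[ [\partial, \mu^{(k)}] = - z_{k} , \qquad
z_{k} := \sum_{i + j = k - 1} \mu^{(i)} \mu^{(j)} \qquad (k \geq 1) . \]
We solve these recursively. The equations with index $< k$ imply
$[\partial, z_{k}] = 0$, since the triple products cancel in pairs. So for
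each $n$, $z_{k}$ is a cocycle of degree $1 - k$ in the source of
(\ref{eqn2.1}), with $M = I^{n}$ and $M' = I^{n + k + 1}$. If $k \geq 2$ it
is a coboundary by its degree. If $k = 1$ it is a coboundary because
$\Tr_{\pi} z_{1} = d^{2} \Tr_{\pi} = 0$. Thus $\mu^{(k)}$ exists, and it is
zero for $k > \max t$.

The trace vanishes at points with $t > 0$, so $\Tr_{\pi} \mu^{(k)} = 0$ for
$k \geq 1$. Also $\Tr_{\pi} \partial = 0$. Hence
$\Tr_{\pi} \delta = d \Tr_{\pi}$, and Lemma \ref{lem2.2} applies.
\end{proof}

The choices in this proof are made on $X$. There is no reason for them to
agree for different $X$, or to be invariant under automorphisms of $X$.
The next three sections deal with this problem.

\section{The Residue System of a Layered Complex}

In this section we exhibit complexes whose residue systems involve no
choices.

\begin{thm} \label{thm3.1}
Let $S$ be any noetherian scheme, $\epsilon$ an increasing function and $G$
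an $\epsilon$-Cousin complex. Then $G$ has exactly one residue system
$\delta^{G}$, and $(\K_{X}(G), \delta^{G}_{X}) = \pi^{\sharp} G$. For any
map of $\epsilon$-Cousin complexes $\alpha : G \ar G'$, the operator
$\K(\alpha)$ is a morphism of residue systems.
\end{thm}

\begin{proof}
By Lemma \ref{lem1.2} the complexes $\pi^{\sharp}(G^{\geq n})$ filter
$\pi^{\sharp} G$, with graded pieces
$\pi^{\sharp}(G^{n}[-n]) = \K_{X}(G^{n})[-n]$. The $n$-th piece has
components only at points $x$ with $\epsilon(\pi(x)) = n$. So the
decomposition of $\pi^{\sharp} G$ by points identifies it, as a graded
sheaf, with $\K_{X}(G)$. Its differential is $\partial$ plus terms which
raise $n$. These terms have degree $1$, so they do not lower $t$. Their sum
is admissible because the differential has square zero.

The maps (\ref{eqn1.1}) and $\pi^{\sharp}(\alpha)$ respect the filtrations,
and they preserve the point of $S$. Under our identification they therefore
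agree with the maps they induce on the graded pieces. This proves existence
and the last assertion.

Let $\delta'$ be another residue system on $G$, and let $X$ be proper. By
Lemmas \ref{lem2.2} and \ref{lem1.2} there is a map of complexes
$\theta : (\K_{X}(G), \delta^{G}_{X}) \ar (\K_{X}(G), \delta'_{X})$ with
$\Tr_{\pi} \theta = \Tr_{\pi}$, and $\theta$ preserves the component at each
point of $X$. In particular it preserves $t$, so it commutes with
$\partial$. Lemma \ref{lem2.1} gives $\theta = \theta^{\circ} = 1$. Thus
$\delta'_{X} = \delta^{G}_{X}$ for proper $X$, and by restriction for all
$X$.
\end{proof}

By uniqueness $\delta^{G[1]} = - \delta^{G}$, and $\delta^{G}$ commutes with
restriction to open subsets of $S$.

For the rest of this section $S$ is catenary. It is then covered by open
sets which have codimension functions (\cite{St} Tag 02IC). Two codimension
functions differ by a locally constant function.

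\begin{dfn} \label{dfn3.1}
A split injective complex $(T, d)$ on $S$ is {\em layered} if
$d = d^{\circ} + d'$, where $d'$ has components $T(s) \ar T(s')$ only for
immediate specializations $s'$ of $s$.
\end{dfn}

Shifts and finite sums of layered complexes are layered. So is the cone of
a diagonal map of layered complexes.

Suppose $\Delta$ is a codimension function on $S$. Then $d^{\circ}$
preserves $\Delta$ and $d'$ raises it by $1$. So $d^{2} = 0$ splits into
$(d^{\circ})^{2} = 0$, $[d^{\circ}, d'] = 0$ and $(d')^{2} = 0$. For an
integer $c$ the {\em layer}
\begin{equation} \label{eqn3.1}
T_{c} := \Bigl( \bigoplus_{s} T^{\Delta(s) + c}(s) ,\ d' \Bigr)
\end{equation}
is a $(\Delta + c)$-Cousin complex, and
$d^{\circ} : T_{c} \ar T_{c + 1}[1]$ is a map of such complexes.

\begin{prop} \label{prop3.1}
A layered complex $T$ has a canonical residue system $\delta^{T}$. If
$b : T \ar T'$ is a diagonal map of layered complexes, then $\K(b)$ is a
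morphism of residue systems.
\end{prop}

\begin{proof}
First assume there is a codimension function $\Delta$. Then
$\K(T) = \bigoplus_{c} \K(T_{c})$, and we set
\[ \delta^{T} := \K(d^{\circ}) + \bigoplus_{c} \delta^{T_{c}} . \]
Both summands have square zero. They anticommute by Theorem \ref{thm3.1}
applied to $d^{\circ} : T_{c} \ar T_{c + 1}[1]$. So $\delta^{T}$ is a
residue system. The map $b$ commutes with $d^{\circ}$ and $d'$ separately,
and hence $\K(b)$ commutes with both summands.

Changing $\Delta$ only renumbers the layers on each connected component. So
$\delta^{T}$ is independent of $\Delta$. It commutes with restriction to
open subsets of $S$, and therefore glues in general.
\end{proof}

\begin{dfn} \label{dfn3.2}
A residue system on $I$ is {\em standard} if it is a direct summand of the
canonical system of a layered complex $T$. That is, there are morphisms
$\sigma : \K(I) \ar \K(T)$ and $\rho : \K(T) \ar \K(I)$ with
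$\rho \sigma = 1$.
\end{dfn}

\section{Layered Resolutions}

In this section we show that there are enough layered complexes. Throughout
$S$ is catenary and finite dimensional.

Following \cite{Ce}, a noetherian scheme is {\em CM-excellent} if it is
universally catenary, the formal fibers of its local rings are
Cohen-Macaulay, and each of its integral closed subschemes has a nonempty
Cohen-Macaulay open subset. We shall use Kawasaki's theorem that a
CM-excellent ring with a codimension function is a quotient of a
Cohen-Macaulay ring (\cite{Ka} Theorem 1.3; cf.\ \cite{HM}).

Let $j : U = \opn{Spec} A \ar S$ be an affine open set with a codimension
function $\Delta$. Note that $\Delta$ is bounded. Consider the following
condition on uniform annihilators.

\medskip \noindent
{\bf (UA)}\ For every prime $p \subset A$ there is some $a \in A - p$ which
kills $\HH^{i}_{s}(A / p)$ for all primes $s \supset p$ and all
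$i < \dim\, (A / p)_{s}$.
\medskip

The next lemma is essentially due to Zhou \cite{Zh}. We include a short
proof.

\begin{lem} \label{lem4.1}
If $A$ is CM-excellent then \textup{(UA)} holds.
\end{lem}

\begin{proof}
Write $A / p = R / \mfrak{p}$ with $R$ Cohen-Macaulay. Dividing $R$ by a
regular sequence in $\mfrak{p}$ of length $\hgt \mfrak{p}$, we may assume
$\mfrak{p}$ is a minimal prime. Then
$\opn{depth} R_{s} = \dim\, (R / \mfrak{p})_{s}$ for all
$s \supset \mfrak{p}$, and there is an exact sequence
$0 \ar R / \mfrak{p} \ar R \ar Q \ar 0$.

Call a finite $R$-module $N$ {\em $i$-good} if some element outside
$\mfrak{p}$ kills $\HH^{i}_{s} N$ for all $s \supset \mfrak{p}$ with
$\dim\, (R / \mfrak{p})_{s} > i$. Such modules are closed under extensions.
Each factor in a prime filtration is either $R / \mfrak{p}$ or is killed by
an element outside $\mfrak{p}$. So if $R / \mfrak{p}$ is $(i - 1)$-good then
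so is $Q$. The exact sequences
$\HH^{i - 1}_{s} Q \ar \HH^{i}_{s}(R / \mfrak{p}) \ar \HH^{i}_{s} R = 0$
then show that $R / \mfrak{p}$ is $i$-good. By induction, starting from
$i = -1$, it is $i$-good for all $i$. Multiply the annihilators found for
$i < \dim A$.
\end{proof}

Suppose that for each $s \in U$ we are given an injective module $M_{s}$
which is a direct sum of copies of $J(s)$, possibly zero. Let
$\mathbf{K}_{s}$ be the stable Koszul complex of $A_{s}$ on a system of
parameters. It is a complex of flat $A$-modules, and
$\HH^{n}(\mathbf{K}_{s} \otimes_{A} F) = \HH^{n}_{s} F$. Define
\begin{equation} \label{eqn4.1}
P := \prod_{s \in U} \Hom^{\bullet}_{A}(\mathbf{K}_{s}, M_{s})[- \Delta(s)] .
\end{equation}
This is a bounded complex of injective $A$-modules. Adjunction gives a
functorial isomorphism
\begin{equation} \label{eqn4.2}
\Hom_{\mathsf{D}(A)}(F, P) \cong
\prod_{s \in U} \Hom_{A}(\HH^{\Delta(s)}_{s} F, M_{s}) .
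\end{equation}
In particular for a prime $p$,
\begin{equation} \label{eqn4.3}
\Ext^{n}_{A}(A / p, P) \cong
\prod_{s \supset p} \Hom_{A}(\HH^{\Delta(s) - n}_{s}(A / p), M_{s}) .
\end{equation}

Given layered complexes $T$ and $T'$, let
$\Diag(T, T') \subset \Hom^{\bullet}(T, T')$ consist of the diagonal graded
maps $b$ with $[d', b] = 0$. It is a subcomplex, and its $0$-cocycles are
the diagonal maps of complexes. Call $T'$ {\em special} if this inclusion is
a quasi-isomorphism for every layered $T$. In that case every map of
complexes $T \ar T'$ is homotopic to a diagonal one.

\begin{lem} \label{lem4.2}
Assume \textup{(UA)}, and let $G$ be the minimal injective resolution of
$P$. Then $G$ is $\Delta$-Cousin, and $G(p) = 0$ unless $M_{s} \neq 0$ for
some $s \supset p$. The complex $j_{*} G$ on $S$ is layered and special.
\end{lem}

\begin{proof}
We have $\dim\, (A / p)_{s} = \Delta(s) - \Delta(p)$. So the module
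(\ref{eqn4.3}) is zero for $n < \Delta(p)$. For $n > \Delta(p)$ it is killed
by the element $a$ of (UA). It is zero for all $n$ if $M_{s} = 0$ for all
$s \supset p$. Localizing at $p$ gives the Bass numbers of $P$, and proves
the first assertion.

The complex $j_{*} G$ has the same components as $G$, so it is layered.
Graded maps $T \ar j_{*} G$ are the same as graded maps $T|_{U} \ar G$. So
in proving it is special we may assume $S = U$. Let
$e_{s} : \HH^{\Delta(s)}_{s} G = G^{\Delta(s)}(s) \ar M_{s}$ correspond
under (\ref{eqn4.2}) to the isomorphism $G \cong P$. Consider the maps of
complexes
\[ \Diag(T, G) \ar \Hom^{\bullet}(T, G) \xrightarrow{e}
\prod_{s} \Hom^{\bullet}_{A}(T(s), M_{s}[- \Delta(s)]) , \]
where $e(b) := (e_{s} \circ b(s))_{s}$. On cohomology $e$ induces the
isomorphisms (\ref{eqn4.2}) for the shifts of $T$, so it is a
quasi-isomorphism. An element of $\Diag^{i}(T, G)$ is the same thing as a
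map of $\Delta$-Cousin complexes $T_{-i}[-i] \ar G$. By Lemma \ref{lem1.2}
and (\ref{eqn4.2}), $e$ identifies such maps with families of homomorphisms
$T^{\Delta(s) - i}(s) \ar M_{s}$. Thus the composite is bijective, and the
first map is a quasi-isomorphism.
\end{proof}

\begin{thm} \label{thm4.1}
Suppose $S$ is finite dimensional and CM-excellent. Every injective complex
$I$ on $S$ admits a quasi-isomorphism $I \ar T$ with $T$ layered and
special.
\end{thm}

\begin{proof}
Say that an injective complex $C$ has {\em level $m$} if $\HH^{n}_{s} C = 0$
whenever $n < \hgt(s) + m$. Then $\HH^{n} C = 0$ for $n < m$, as one sees by
taking $s$ to be an associated point of the lowest cohomology sheaf. Since
$\dim S < \infty$, the complex $I[1]$ has some level $m_{0}$.

We shall construct for $m \geq m_{0}$ exact sequences of injective complexes
\[ 0 \ar T_{(m)} \ar C_{(m)} \ar I[1] \ar 0 , \]
with $T_{(m)}$ layered and special, and $C_{(m)}$ of level $m$. We begin with
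$T_{(m_{0})} = 0$.

\noindent Step 1.\ Given $C = C_{(m)}$, we claim there is a special layered
complex $G$ and a map of complexes $g : C \ar G$ such that:
\begin{enumerate}
\rmitem{a} $G^{n}(s) = 0$ for $n < \hgt(s) + m$.
\rmitem{b} $\HH^{\hgt(s) + m}_{s}(g)$ is injective for every $s \in S$.
\end{enumerate}
Cover $S$ by finitely many affine open sets with codimension functions.
These functions and $\hgt$ are bounded. So after adding constants we get
finitely many pairs $(U, \Delta)$ such that the sets
\[ \Sigma(U, \Delta) := \{ s \in U \mid \Delta(s) = \hgt(s) + m \} \]
cover $S$. Fix one pair. Let $M_{s}$ be an injective hull of
$\HH^{\Delta(s)}_{s} C$ if $s \in \Sigma(U, \Delta)$, and let $M_{s} := 0$
otherwise. Lemmas \ref{lem4.1} and \ref{lem4.2} provide a $\Delta$-Cousin
complex $G_{U, \Delta}$. By (\ref{eqn4.2}) the inclusions into the
injective hulls define a map $C \ar j_{*} G_{U, \Delta}$, and it satisfies
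(b) on $\Sigma(U, \Delta)$. If $G_{U, \Delta}(p) \neq 0$ then $p$ has a
specialization $s \in \Sigma(U, \Delta)$, and
\[ \Delta(p) = \hgt(s) + m - \dim\, (A / p)_{s} \geq \hgt(p) + m . \]
This is (a). Let $G$ be the direct sum of the complexes
$j_{*} G_{U, \Delta}$.

\noindent Step 2.\ As $G$ is special, the restriction of $g$ to $T_{(m)}$ is
homotopic to a diagonal map $b$. The homotopy extends to $C_{(m)}$, because
$T_{(m)}$ is a direct summand in each degree. So we may assume
$g|_{T_{(m)}} = b$. Define
\[ T_{(m + 1)} := \opn{cone}(b)[-1] \subset
C_{(m + 1)} := \opn{cone}(g)[-1] . \]
The quotient is again $I[1]$. By (a), (b) and the exact sequences
\[ \HH^{n - 1}_{s} G \ar \HH^{n}_{s} C_{(m + 1)} \ar \HH^{n}_{s} C_{(m)}
\ar \HH^{n}_{s} G , \]
the complex $C_{(m + 1)}$ has level $m + 1$. The complex $T_{(m + 1)}$ is
layered, and with respect to $d'$ it is the direct sum of $T_{(m)}$ and
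$G[-1]$. So for layered $T'$ both $\Diag(T', -)$ and $\Hom^{\bullet}(T', -)$
keep the sequence $0 \ar G[-1] \ar T_{(m + 1)} \ar T_{(m)} \ar 0$ exact. By
the five lemma $T_{(m + 1)}$ is special.

\noindent Step 3.\ By (a) the projections $C_{(m + 1)} \ar C_{(m)}$ and
$T_{(m + 1)} \ar T_{(m)}$ are bijective in degrees $\leq m$. In the inverse
limit we get an exact sequence of injective complexes
$0 \ar T \ar C_{(\infty)} \ar I[1] \ar 0$, with $T$ layered and
$C_{(\infty)}$ acyclic. It splits in each degree, and its connecting map is
a quasi-isomorphism $I \ar T$. The complexes $\Diag(T', T)$ and
$\Hom^{\bullet}(T', T)$ are the limits of two towers with surjective
transition maps, which are quasi-isomorphic at every stage. Hence $T$ is
special.
\end{proof}

\begin{rem}
If $S$ is affine and has a residual complex $D$, one can also obtain
layered complexes by tensoring $D$ with complexes of flat modules, as in the
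equivalence of Iyengar-Krause \cite{IK}. The complexes (\ref{eqn4.1}) stand
in for $D$ when there is none.
\end{rem}

\section{Construction of the Residue Complex}

In this section we prove the main result.

\begin{thm} \label{thm5.1}
Let $S$ be a finite dimensional CM-excellent noetherian scheme.
\begin{enumerate}
\item Every split injective complex $I$ on $S$ carries a standard residue
system.
\item Given standard residue systems on $I$ and $I'$, and a map of
complexes $\alpha : I \ar I'$, there is a morphism
$\varphi : \K(I) \ar \K(I')$ with $\varphi_{S} = \alpha$.
\item Any two standard residue systems on $I$ are related by an isomorphism
$\varphi$ with $\varphi_{S} = 1$.
\end{enumerate}
\end{thm}

The proof rests on the following cancellation lemma.

\begin{lem} \label{lem5.1}
Assume $\dim S < \infty$. Let $\psi : (I, d) \ar T$ be a termwise injective
quasi-isomorphism of split injective complexes, and let
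$\delta = \partial + \mu$ be a residue system on $T$. Then there are a graded
automorphism $\theta$ of $I$ with $\theta^{\circ} = 1$, a residue system
$\delta'$ on $(I, \theta d \theta^{-1})$, and morphisms
$\sigma : \K(I) \ar \K(T)$ and $\rho : \K(T) \ar \K(I)$, such that
$\rho \sigma = 1$ and $\rho_{S} \psi = \theta$.
\end{lem}

\begin{proof}
The map $\psi$ is a homotopy equivalence, and it is split injective in each
degree. The same is then true of each $\psi(s) : I(s) \ar T(s)$, so the
cokernel of $\psi(s)$ is contractible. Choose a graded complement of the
cocycles in this cokernel, and lift it to $B(s) \subset T(s)$. Summing over
$s$ we get a diagonal decomposition of graded sheaves
\[ T = I \oplus B \oplus B' , \qquad B' := d_{T}^{\circ}(B) , \]
in which $I$ is embedded by $\psi^{\circ}$, and $d_{T}^{\circ} : B \ar B'$
is bijective.

Write $\K(T) = H \oplus V \oplus W$ for the corresponding decomposition, and
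write $\mu_{WV} : V \ar W$ etc.\ for the blocks of $\mu$. These are
operators, and $\partial$ preserves the three summands. By Lemma
\ref{lem2.1} the operator $a := \mu_{WV}$ is invertible. Define
\begin{equation} \label{eqn5.1}
\begin{gathered}
\sigma(h) := (h,\, - a^{-1} \mu_{WH} h,\, 0) , \qquad
\rho(h, v, w) := h - \mu_{HV} a^{-1} w , \\
\delta' := \partial + \mu_{HH} - \mu_{HV} a^{-1} \mu_{WH} .
\end{gathered}
\end{equation}
Then $\sigma$, $\rho$ and $\delta' - \partial$ are operators, and
$\rho \sigma = 1$. The image of $\sigma$ consists of those
$z \in H \oplus V$ with $\delta z \in H \oplus V$. The kernel of $\rho$ is
$V \oplus \delta V$. Both are stable under $\delta$, and
$\delta' = \rho \delta \sigma$. It follows that $(\delta')^{2} = 0$, and
that $\sigma$ and $\rho$ are morphisms.

Finally $\theta := \rho_{S} \psi$ is a map of complexes
$(I, d) \ar (I, \delta'_{S})$. Since $\rho$ is the identity on $H$ we have
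$\theta^{\circ} = 1$. So $1 - \theta$ is nilpotent, $\theta$ is invertible,
and $\delta'_{S} = \theta d \theta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm5.1}}]
Step 1.\ We show that for every $(I, d)$ there is a graded automorphism
$\theta$, with $\theta^{\circ} = 1$, such that $(I, \theta d \theta^{-1})$
has a standard system. Take a layered resolution $I \ar T$ (Theorem
\ref{thm4.1}). Let $E^{n} := I^{n} \oplus I^{n + 1}$, with the diagonal
differential $(y, z) \mapsto (z, 0)$. This complex is layered and
contractible, and $y \mapsto (y, dy)$ embeds $I$ in it. Apply Lemma
\ref{lem5.1} to $I \ar T \oplus E$, with the canonical system on the target.

\noindent Step 2.\ Let $M, M'$ be split injective sheaves. Call
$\alpha : M \ar M'$ {\em liftable} if $\alpha = \varphi_{S}$ for an operator
$\varphi : \K(M) \ar \K(M')$ of degree $0$. Such a $\varphi$ preserves $t$
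and commutes with $\partial$. We claim every $\alpha$ is liftable.

Since $\K(M) = \bigoplus_{s} \K(M(s))$ we may assume $M = M(s)$. Suppose
the image of $\alpha$ lies in $\bigoplus_{\hgt(s') \geq r} M'(s')$. We use
descending induction on $r$; for $r > \dim S$ we have $\alpha = 0$. Apply
Step 1 to the two term complex $M \xrightarrow{\alpha} M'$. On $M = M(s)$ the
automorphism $\theta$ is the identity. So if $\partial + \mu$ is the
resulting system, then $\mu$ lifts $\theta \alpha$. The image of
$(1 - \theta) \alpha$ lies in $\bigoplus_{\hgt(s') \geq r + 1} M'(s')$, so
this map is liftable by induction. Hence $\alpha$ is liftable.

Applying this in each degree, we see that any graded map $\alpha$ between
split injective complexes lifts to an operator $\tilde{\alpha}$ with
$[\partial, \tilde{\alpha}] = 0$.

\noindent Step 3.\ Let $\theta$ and $\delta' = \partial + \mu'$ be as in
Step 1. The operator $\tilde{\theta}$ is invertible by Lemma \ref{lem2.1}.
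Then
\[ \delta := \tilde{\theta}^{-1} \delta' \tilde{\theta} =
\partial + \tilde{\theta}^{-1} \mu' \tilde{\theta} \]
is a residue system on $(I, d)$. It is isomorphic to $\delta'$, so it is
standard. This proves part 1.

\noindent Step 4.\ In part 2 choose $\sigma, \rho$ for $I$ and
$\sigma', \rho'$ for $I'$ as in Definition \ref{dfn3.2}. If $\varphi$ lifts
$\sigma'_{S} \alpha \rho_{S}$ then $\rho' \varphi \sigma$ lifts $\alpha$. So
we may assume $I$ and $I'$ are layered, with their canonical systems.

Take a special layered resolution $I' \ar T$. Because $T$ is special we may
assume this map is diagonal. Together with the inclusion of $I'$ in the cone
of its identity map, it gives a diagonal, termwise injective
quasi-isomorphism
\[ \psi : I' \ar T' := T \oplus \opn{cone}(1_{I'}) . \]
Let $\rho$ now be the morphism which Lemma \ref{lem5.1} attaches to $\psi$.
By Proposition \ref{prop3.1} and Lemma \ref{lem2.1}, $\rho \K(\psi)$ is an
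isomorphism of residue systems. So $\lambda := (\rho \K(\psi))^{-1} \rho$ is
a morphism $\K(T') \ar \K(I')$ of the canonical systems, and
$\lambda_{S} \psi = 1$.

As $T$ is special and the cone is contractible, $\psi \alpha$ is homotopic
to a diagonal map of complexes $b : I \ar T'$. Thus
$\alpha - \lambda_{S} b = [d, h]$ for some graded map $h$ of degree $-1$. Put
\[ \varphi := \lambda \K(b) + [\delta, \tilde{h}] . \]
The second summand equals $[\mu, \tilde{h}]$, so $\varphi$ is an operator.
It commutes with $\delta$, and $\varphi_{S} = \alpha$. This proves part 2.
Part 3 is the case $\alpha = 1$, combined with Lemma \ref{lem2.1}.
\end{proof}

\begin{cor} \label{cor5.1}
Let $S$ be a finite dimensional CM-excellent noetherian scheme, let
$F \in \Dqc(S)$, and let $I$ be a split minimal injective resolution of $F$.
The graded sheaves $\K_{X}(I)$ can be made into complexes, for all
$S$-schemes $X$ simultaneously, so that:
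\begin{enumerate}
\item $\K_{X}(I)$ is a minimal injective resolution of $\pi^{!} F$.
\item For \'{e}tale $u : U \ar X$, the isomorphism
$u^{*} \K_{X}(I) \cong \K_{U}(I)$ is one of complexes. In particular
$\K_{X}(I)$ is equivariant for the whole group $\opn{Aut}_{S}(X)$.
\item For proper $f : X \ar Y$, $\Tr_{f}$ is a map of complexes. For every
bounded below complex $N$ of flasque quasi-coherent sheaves on $X$ it
induces a quasi-isomorphism
\[ \Hom^{\bullet}_{X}(N, \K_{X}(I)) \ar
\Hom^{\bullet}_{Y}(f_{*} N, \K_{Y}(I)) . \]
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems \ref{thm5.1} and \ref{thm2.1}.
\end{proof}

For $F = \OO_{S}$ we write $\K_{X / S} := \K_{X}(I)$ and call it the
{\em residue complex} of $X$ over $S$. If $S$ is Gorenstein, of any
dimension, then $I$ is $\hgt$-Cousin. In that case Theorem \ref{thm3.1} says
that the residue system is unique, and that $\K_{X / S}$ is the Cousin
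complex of $\pi^{!} \OO_{S}$. For regular $S$ this is the complex of
\cite{Ye}, by the comparison theorem in the last section of that paper.

\begin{rem} \label{rem5.1}
The operator $\delta_{X}$ can be calculated from smooth embeddings. Locally
$X$ is closed in a smooth $S$-scheme $Y$, say of relative dimension $r$. For
a layer $T_{c}$, Theorems \ref{thm3.1} and \ref{thm2.1} give
\[ \K_{X}(T_{c}) \cong \mathcal{H}om_{Y} \bigl( \OO_{X},\,
\mathrm{E}(\Omega^{r}_{Y / S}[r] \otimes \pi_{Y}^{*} T_{c}) \bigr) , \]
where $\mathrm{E}$ is the Cousin functor of \cite{RD} Chapter IV. This is
the recipe of \cite{Ye} and \cite{LNS}. The remaining steps use only the maps
$\K(\alpha)$, which are Huang's functors applied to maps chosen on $S$, and
the formulas (\ref{eqn5.1}). Each inverse that occurs is a geometric series
with at most $\dim S + 1$ terms.

Since $\delta_{X}$ is local for the \'{e}tale topology, the complexes also
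glue on nonseparated schemes and on Deligne-Mumford stacks of finite type
over $S$.
\end{rem}

\section{The Role of the Hypotheses}

In this section we show that Theorem \ref{thm5.1} fails without
CM-excellence, and that its uniqueness statement cannot be improved to an
equality.

\begin{thm} \label{thm6.1}
Let $S$ be a finite dimensional catenary noetherian scheme. The following
are equivalent:
\begin{enumerate}
\rmitem{i} $S$ is CM-excellent.
\rmitem{ii} Every split injective complex on $S$ carries a standard residue
system.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem \ref{thm5.1}. Assume (ii), and let
$j : U = \opn{Spec} A \ar S$ be an affine open set with a codimension
function $\Delta$. It is enough to prove that $A$ is CM-excellent.

\noindent Step 1.\ We prove (UA). Let $P$ be the complex (\ref{eqn4.1}), for
any family $(M_{s})$. Applying (ii) to $j_{*} P$ and restricting to $U$, we
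find a layered complex $T$ on $U$ and a split epimorphism $T \ar P$. The
layers $T_{c}$ with $c \geq 1$ form a subcomplex; let $\bar{T}$ be the
quotient. Then $\bar{T}(s)$ is the stupid truncation of $T(s)$ in degrees
$\leq \Delta(s)$, so
$\HH^{\Delta(s)}_{s} T \ar \HH^{\Delta(s)}_{s} \bar{T}$ is injective. By
(\ref{eqn4.2}) and the injectivity of the $M_{s}$, the morphism $T \ar P$
factors through $\bar{T}$ in $\mathsf{D}(A)$. So $P$ is a direct summand of
$\bar{T}$ there. Hence $\Ext^{n}_{A}(A / p, P)_{p} = 0$ for every prime $p$
and every $n > \Delta(p)$.

Fix such $p$ and $n$, and choose $M_{s}$ to be an injective hull of
$\HH^{\Delta(s) - n}_{s}(A / p)$. The family of inclusions is an element of
(\ref{eqn4.3}), so it is killed by some $a_{n} \notin p$. This means that
$a_{n}$ kills all the modules $\HH^{\Delta(s) - n}_{s}(A / p)$. The product
of the $a_{n}$ for $\Delta(p) < n \leq \Delta(p) + \dim A$ is an element $a$
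as in (UA).

\noindent Step 2.\ By (UA) the ring $(A / p)[1 / a]$ is Cohen-Macaulay. Let
$s \supset p$, let $B$ be the completion of $(A / p)_{s}$, and let $D$ be
the normalized dualizing complex of $B$. By local duality and (UA),
$D[1 / a]$ has cohomology only in degree $- \dim B$. So $B[1 / a]$ is
Cohen-Macaulay. The formal fiber of $A_{s}$ over $p$ is a localization of
this ring, hence is Cohen-Macaulay too.

The element $a$ is a non-zero-divisor in $B$, so it lies in no minimal prime
$\mfrak{q}$ of $B$. The nonzero cohomology of $D_{\mfrak{q}}$ sits in degree
$- \dim B / \mfrak{q}$. Therefore $B$ is equidimensional. As $p$ and $s$
were arbitrary, $A$ is universally catenary by Ratliff's theorem (\cite{Ma}
Theorem 31.7).
\end{proof}

\begin{exa} \label{exa6.1}
Let $S$ be the spectrum of a regular local ring of dimension $2$, and let
$G = (G^{0} \xrightarrow{d^{0}} G^{1} \xrightarrow{d^{1}} G^{2})$ be the
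Cousin resolution of $\OO_{S}$, with $\delta^{G} = \partial + \mu$. Let $X$
be the blowup of the closed point. Then $\K_{X}(G)$ is the Cousin resolution
of an invertible sheaf. Let $x$ be the generic point of $X$, $y$ the generic
point of the exceptional curve, and $z$ a closed point of that curve. The
component of $\delta^{G}_{X}$ from $x$ to $y$ is surjective, and it belongs
to $\mu^{(1)}$. The component from $y$ to $z$ is nonzero, and it belongs to
$\partial$. So on $\K_{X}(G^{0}) = J(x)$ we have
\[ \mu^{(0)} \mu^{(0)} = - \partial \mu^{(1)} \neq 0 . \]
The two factors on the left are the only maps of complexes representing
$\pi^{!}(d^{1})$ and $\pi^{!}(d^{0})$, because there is no room for a
homotopy. Yet $d^{1} d^{0} = 0$. Thus $M \mapsto \K_{X}(M)$ does not extend
to an additive functor on injective sheaves lifting $\pi^{!}$.

Now consider the two term complex $G^{0} \xrightarrow{0} G^{2}$. It carries
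the residue systems $\partial$ and $\partial + \mu^{(0)} \mu^{(0)}$. They are
distinct, and they are conjugate by $1 + \mu^{(1)}$, so both are standard.
\end{exa}

Theorem \ref{thm6.1} says nothing about systems that are not standard, and
Theorem \ref{thm2.2} shows that a single morphism presents no obstruction.
We have not been able to settle the remaining question.

\begin{prob} \label{prob6.1}
Suppose the noetherian scheme $S$ is not CM-excellent, or is infinite
dimensional. Does every split injective complex on $S$ still carry a residue
system?
\end{prob}

\end{document}
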